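\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\DD{\mathbb{D}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[Noncommutative Hankel--Catalan matrices]{Total positivity and inversion height of noncommutative Hankel--Catalan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Retakh factored and inverted the Hankel matrices $H_{m,n}=(C_{m+i+j})_{i,j=0}^n$ of noncommutative Catalan numbers for $m\in\{0,1\}$. We treat every square submatrix of $(C_{i+j})$. All quasiminors, and all entries of the inverses, are subtraction-free up to the expected sign. We find the exact number of nested inversions that each of them requires, and show that a subtraction-free expression attains it. In particular, we classify the quasiminors which are Laurent polynomials. We also give the Gauss factorization and the inverse of $H_{m,n}$ explicitly for all $m$. Each entry of the inverse has inversion height $\min(\lfloor m/2\rfloor,n+1)$.
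\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hankel matrix $(c_{i+j})_{i,j\ge 0}$ of the Catalan numbers has two classical features:

$\bullet$ its submatrices $(c_{m+i+j})_{i,j=0}^n$ with $m\in\{0,1\}$ have determinant $1$;

$\bullet$ all of its minors are positive.

\noindent Both have versions in which Dyck paths carry commuting weights (\cite{Vi,PSZ}).

Berenstein and Retakh \cite{BR} lifted $c_n$ to a Laurent polynomial $C_n$ in free variables $x_0,x_1,\ldots$ and found the noncommutative form of the first property. For $m\in\{0,1\}$ the matrix $H_{m,n}=(C_{m+i+j})_{i,j=0}^n$ has a Gauss factorization with positive Laurent entries and an explicit Laurent inverse. They postponed the case $m\ge2$. Positivity is obtained in \cite{BR} for the quasiminors that can be read off from these formulas. Noncommutative total positivity is also among the goals announced in the lecture \cite{Ret}, but we know of no written proof that covers arbitrary quasiminors.

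Here we treat all square submatrices $H[I,J]$ of $H=(C_{i+j})$. Their inverses are usually not Laurent, and the natural measure of the failure is the \emph{inversion height}, the least number of nested inversions needed to build an element from Laurent polynomials. We attach to $(I,J)$ an elementary number $\rho(I,J)$, its distance from the index sets of the matrices $H_{0,n}$ and $H_{1,n}$. The main result (Theorem \ref{th:main}) concerns the entries of $H[I,J]^{-1}$ and the quasiminors obtained by adding a row and a column to $H[I,J]$. Up to sign, each of them has a subtraction-free expression with $\rho(I,J)$ nested inversions. None of them has an expression with fewer, even if subtraction is allowed.

It follows that $H$ is totally positive (Corollary \ref{cor:TP}) and that the Laurent phenomenon of \cite{BR} occurs exactly when $\rho=0$ (Corollary \ref{cor:Laurent}). For the matrices $H_{m,n}$ we also give explicit formulas, valid for all $m$ (Theorem \ref{th:explicit}).

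The closest earlier result on heights is Reutenauer's theorem \cite{Reu}, conjectured by Gelfand and Retakh: the entries of the inverse of a generic $n\times n$ matrix have height $n$ over the free algebra. Over the free group algebra their height is $n-1$ (\cite[Section 4]{HS}). These results do not apply to $H[I,J]$ directly. Its entries may repeat, and the base ring already inverts Hankel submatrices of every size. From \cite{Reu} we take the idea of studying block triangular linear representations, to which we attach an invariant suited to Hankel matrices.

Positivity comes from a version of the Lindstr\"om--Gessel--Viennot lemma for quasideterminants, with a bound on the height (Theorem \ref{th:network}). Subtraction-free formulas for planar networks with commuting weights, and the device of reversing paths, are due to Postnikov \cite{Po}. Networks with noncommuting weights appear in \cite{AOS,DK,GoK}.

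Section \ref{sec:main} sets up the notation and states the results, which are proved in Section \ref{sec:proofs}.

\section{Notation and main results}\label{sec:main}

Write $F$ for the free group on $x_0,x_1,\ldots$ and put $y_k=x_kx_{k-1}^{-1}$. Let $f\mapsto\overline f$ be the anti-automorphism of $\QQ F$ fixing every $x_k$, and let $\varepsilon:\QQ F\to\QQ$ be the homomorphism with $\varepsilon(x_k)=1$.

The \emph{Dyck graph} has vertices $(s,h)\in\ZZ\times\ZZ_{\ge0}$ with $s+h$ even. Its edges are $(s,h)\to(s+1,h+1)$, of weight $1$, and, for $h\ge1$, $(s,h)\to(s+1,h-1)$, of weight $y_h$. The weight of a path is the product of its edge weights from left to right. Let $\tilde C_n^k$ be the total weight of the paths from $(0,0)$ to $(n+k,n-k)$, and put $C_n=\tilde C_n^nx_0$. A descent from height $a$ to height $b$ has weight $x_ax_b^{-1}$, so these are the noncommutative Catalan numbers of \cite{BR}. One has $\varepsilon(C_n)=c_n$, and $C_n-x_n$ involves only $x_0,\ldots,x_{n-1}$.

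\begin{example}
$C_0=x_0$, $C_1=x_1$, $C_2=x_2+x_1x_0^{-1}x_1$, and
\[C_3=x_3+x_2x_1^{-1}x_2+x_2x_0^{-1}x_1+x_1x_0^{-1}C_2.\]
\end{example}

We work in the free skew field $\FF$, the universal field of fractions of both $\QQ\langle x_0,x_1,\ldots\rangle$ and $\QQ F$ (\cite{Co,Le}). Universality means the following.

\smallskip
(U) Every homomorphism $\phi$ from $\QQ F$ to a skew field $\DD$ extends to a subring $\OO_\phi\subset\FF$ in which all elements outside $\ker\phi$ are invertible. Consequently a square matrix over $\OO_\phi$ is invertible over $\OO_\phi$ if and only if its image is invertible over $\DD$.
\smallskip

Put $R_0=\QQ F$, and let $R_{h+1}$ be the subring of $\FF$ generated by $R_h$ and the inverses of its nonzero elements. The \emph{inversion height} $\hgt(f)$ is the least $h$ with $f\in R_h$.

Put $S_0=\ZZ_{\ge0}F\setminus\{0\}$, and let $S_{h+1}$ be the closure of $S_h\cup S_h^{-1}$ under sums and products. By induction, $S_h\subset\OO_\varepsilon$ and $\varepsilon$ is positive on $S_h$, so all these inverses exist. Thus $S_h\subset R_h$ consists of the \emph{subtraction-free} expressions with at most $h$ nested inversions. We abbreviate $S_h^\pm=S_h\cup(-S_h)\cup\{0\}$.

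For a matrix $X$, let $X[I,J]$ be the submatrix with rows $I$ and columns $J$. Suppose that $X_{11}=X[I,J]$ is invertible, and split $X$ into blocks accordingly. The \emph{pivot transform} of $X$ at $(I,J)$ is
\begin{equation}\label{eq:pivot}
X^{I,J}=\begin{pmatrix}X_{11}^{-1}&-X_{11}^{-1}X_{12}\\ X_{21}X_{11}^{-1}&X_{22}-X_{21}X_{11}^{-1}X_{12}\end{pmatrix}.
\end{equation}
It solves the system $a=Xb$ for the variables $b_j$ ($j\in J$) and $a_i$ ($i\notin I$) in terms of the others. The $(i,j)$ entry of the lower right block is the quasideterminant $|X[I\cup i,J\cup j]|_{ij}$, which we call a \emph{quasiminor of size $|I|+1$}. If $Y$ is invertible, then $|Y|_{ij}$ is defined exactly when $(Y^{-1})_{ji}\ne0$, and these two elements are then inverse to each other (see \cite{GGRW}).

Let $H_m=(C_{m+i+j})_{i,j\ge0}$, $H=H_0$ and $H_{m,n}=(C_{m+i+j})_{i,j=0}^n$. For $\delta\in\{0,1\}$, let $L_\delta$ be the lower triangular matrix with entries $\tilde C_{i+j+\delta}^{\,i-j}$, $i\ge j$. Let $U_\delta$ be the upper triangular matrix with entries $x_{2i+\delta}\overline{(L_\delta)_{ji}}$, $i\le j$. Denote the noncommutative binomial coefficients of \cite{BR} by
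\[B_n^k=\sum_{1\le j_1<\cdots<j_k\le n}y_{j_k+k-1}\cdots y_{j_2+1}y_{j_1},\qquad B_n^0=1.\]
The last two theorems of \cite[Section 2]{BR} give, for $\delta\in\{0,1\}$,
\begin{equation}\label{eq:BR1}
H_\delta=L_\delta U_\delta,\qquad |H_{\delta,n}|_{nn}=x_{2n+\delta},
\end{equation}
\begin{equation}\label{eq:BR2}
(H_{\delta,n}^{-1})_{ij}=(-1)^{i+j}\sum_{k=\max(i,j)}^n\overline{B_{k+i+\delta}^{\,k-i}}\;x_{2k+\delta}^{-1}\,B_{k+j+\delta}^{\,k-j}.
\end{equation}

Call a pair $(K,K')$ of subsets of $\ZZ$ \emph{standard} if both are empty, or if $K=[a,a+n]$ and $K'=[b,b+n]$ with $n\ge0$ and $a+b\in\{0,1\}$. One of $a,b$ may be negative. For finite sets $I,J\subset\ZZ_{\ge0}$ with $|I|=|J|$, define
\begin{equation}\label{eq:rho}
\rho(I,J)=\min_{(K,K')\text{ standard}}\bigl(|I\setminus K|+|K'\setminus J|\bigr).
\end{equation}
The quantity being minimized also equals $|K\setminus I|+|J\setminus K'|$. The empty pair shows that $\rho(I,J)\le|I|$.

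\begin{theorem}\label{th:main}
Let $I,J\subset\ZZ_{\ge0}$ be finite sets with $|I|=|J|$, and let $r=\rho(I,J)$. Then $H[I,J]$ is invertible over $\FF$, and every entry $f$ of $H^{I,J}$ satisfies:

(a) $f\in S_r$ or $-f\in S_r$;

(b) $\hgt(f)=r$.
\end{theorem}

Part (a) is proved in Section \ref{sub:upper} and part (b) in Section \ref{sub:lower}. The four corollaries below are derived in Section \ref{sub:cor}.

If $i$ is the $p$-th smallest element of $I$ and $j$ is the $p'$-th smallest element of $J$, put $\Delta_{ij}(I,J)=(-1)^{p+p'}|H[I,J]|_{ij}$. This is the sign convention for positive quasiminors in \cite{BR05}.

\begin{corollary}[Total positivity]\label{cor:TP}
Every $\Delta_{ij}(I,J)$ is defined and subtraction-free. It lies in $S_{r'}$ and has height $r'$, where $r'=\rho(I\setminus i,J\setminus j)$. Its inverse lies in $S_r$ and has height $r$, where $r=\rho(I,J)$.
\end{corollary}

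\begin{example}
For $I=\{0,1\}$, $J=\{0,2\}$ and $i=j=0$ one has $r'=\rho(\{1\},\{2\})=1$, and
\[\Delta_{00}(I,J)=C_0-C_2C_3^{-1}C_1=C_2C_3^{-1}\bigl(x_3+x_2x_1^{-1}x_2+x_2x_0^{-1}x_1\bigr)C_2^{-1}x_0.\]
\end{example}

\begin{corollary}\label{cor:Laurent}
The matrix $H[I,J]$ is invertible over $\QQ F$ if and only if $I=J=\emptyset$ or $(I,J)$ is one of
\[([0,n],[0,n]),\qquad([0,n],[1,n+1]),\qquad([1,n+1],[0,n]),\qquad n\ge0.\]
The quasiminor $\Delta_{ij}(I,J)$ is a Laurent polynomial if and only if $(I\setminus i,J\setminus j)$ is one of these pairs. Its coefficients are then nonnegative integers.
\end{corollary}

\begin{corollary}\label{cor:Hmn}
For all $m,n\ge0$, every entry of $H_{m,n}^{-1}$ has height $\min(\lfloor m/2\rfloor,n+1)$, and $|H_{m,n}|_{nn}$ has height $\min(\lfloor m/2\rfloor,n)$.
\end{corollary}

\begin{remark}
With commuting variables, every quasiminor is a ratio of two minors and so has height at most $1$. The unbounded heights above are a purely noncommutative effect.
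\end{remark}

Subtraction-free identities can be evaluated in any ordered skew field. This extends a classical criterion for real Hankel matrices (see \cite{GK}).

\begin{corollary}\label{cor:ordered}
Let $a_0,a_1,\ldots$ lie in an ordered skew field. Suppose that $|(a_{\delta+i+j})_{i,j=0}^n|_{nn}$ is defined and positive for all $n\ge0$ and $\delta\in\{0,1\}$. Then all quasiminors of $(a_{i+j})$ are defined, and they are positive when taken with the signs $(-1)^{p+p'}$.
\end{corollary}

We next extend \eqref{eq:BR1} and \eqref{eq:BR2} to all $m$. For $s\ge0$, define elements of $S_0$ by
\[b_s=B_{\lceil s/2\rceil}^{\lfloor s/2\rfloor},\qquad \sigma_s=\sum_{\substack{0\le k\le s\\ k\equiv s\ (\mathrm{mod}\ 2)}}\overline{b_k}\,x_k^{-1}\,b_k.\]
Let $\phi_0:\QQ F\to\FF$ be the inclusion, and define homomorphisms $\phi_q:\QQ F\to\FF$ recursively by
\begin{equation}\label{eq:phi}
\phi_{q+1}(x_s)=\phi_q(x_{s+2})+\phi_q(b_{s+2})\,\phi_q(\sigma_s)^{-1}\,\phi_q\bigl(\overline{b_{s+2}}\bigr).
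\end{equation}

\begin{theorem}\label{th:explicit}
The homomorphisms $\phi_q$ are well defined, and they satisfy $\phi_q(S_0)\subset S_q$ and $\phi_q(C_s)=C_{s+2q}$. Hence, for $m=2q+\delta$ with $\delta\in\{0,1\}$,
\[H_m=\phi_q(L_\delta)\,\phi_q(U_\delta),\qquad |H_{m,n}|_{nn}=\phi_q(x_{2n+\delta}),\]
\[(H_{m,n}^{-1})_{ij}=(-1)^{i+j}\sum_{k=\max(i,j)}^n\phi_q\Bigl(\overline{B_{k+i+\delta}^{\,k-i}}\;x_{2k+\delta}^{-1}\,B_{k+j+\delta}^{\,k-j}\Bigr).\]
\end{theorem}

The proof is in Section \ref{sub:cor}.

\begin{example}
One has $b_0=b_1=1$, $b_2=y_1$, $b_3=y_1+y_2$ and $b_4=y_3y_1$. This gives $\phi_1(x_0)=C_2$, $\phi_1(x_1)=C_3$ and
\[\phi_1(x_2)=C_4-C_3C_2^{-1}C_3=x_4+x_3\bigl(x_2+x_2x_1^{-1}x_0x_1^{-1}x_2\bigr)^{-1}x_3.\]
\end{example}

\begin{remark}
Shifted Hankel quasideterminants are the subject of the noncommutative qd-algorithm (\cite{Wy}; see also \cite{GKLLRT,Do}), which passes from $m$ to $m+1$. Formula \eqref{eq:phi} performs two such steps at the cost of one level of inversion. By Corollary \ref{cor:Hmn}, the resulting expression for $H_{m,n}^{-1}$ has the least possible height whenever $q\le n+1$.
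\end{remark}

Finally we state the general result behind Theorem \ref{th:main}(a). A \emph{network} is a finite acyclic directed graph, without multiple edges, whose edges have weights in $\pm F$. Its \emph{path matrix} $P$ has as entry $P_{uv}$ the total weight of the paths from $u$ to $v$. Paths of length zero are allowed and have weight $1$.

Let $U,V$ be ordered sets of vertices with $|U|=|V|$. A \emph{linkage} from $U$ to $V$ is a family of $|U|$ vertex-disjoint paths from $U$ to $V$. Its \emph{sign} is the sign of the resulting bijection times the signs of all its edge weights. A pair $(U,V)$ of vertex sets is \emph{coherent} if, whenever $U'\subset U$ and $V'\subset V$ have the same size, all linkages from $U'$ to $V'$ have the same sign. For example, the left and right boundary vertices of the usual planar network with weights in $F$ form a coherent pair.

\begin{theorem}\label{th:network}
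Let $(U,V)$ be a coherent pair in a network, let $X=P[U,V]$, and suppose that $X[U',V']$ is invertible over $\FF$.

(a) All entries of $X^{U',V'}$ lie in $S_{|U'|}^\pm$.

(b) If there is exactly one linkage from $U_0\subset U$ to $V_0\subset V$, then all entries of $X^{U',V'}$ lie in $S_r^\pm$, where $r=|U'\setminus U_0|+|V_0\setminus V'|$.
\end{theorem}

This is proved in Section \ref{sub:network}.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:network}}\label{sub:network}

Let $N$ be the matrix of edge weights and $M=1-N$, so that $P=M^{-1}$. We use two standard forms of the Lindstr\"om--Gessel--Viennot lemma (\cite{Li,GV}). For $|U|=|V|$:

\smallskip
(L1) $\det\varepsilon(P[U,V])$ is the sum of the signs of the linkages from $U$ to $V$.

(L2) Let $M\langle V,U\rangle$ be $M$ with the rows $V$ and the columns $U$ deleted. The nonzero terms in the expansion of $\det\varepsilon(M\langle V,U\rangle)$ correspond bijectively to the linkages from $U$ to $V$. Up to a common factor $\pm1$, each term equals the sign of its linkage.
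\smallskip

In (L2), a nonzero term sends each vertex outside $V$ either to itself or along an edge. Following it from $U$ traces out a linkage, and acyclicity forces the remaining vertices to be fixed.

\begin{lemma}\label{le:cramer}
Let $r\ge1$, and let $X$ be a matrix over $\ZZ F$ all of whose defined quasiminors of size $r$ lie in $S_{r-1}^\pm$. Let $Y=X_{11}$ be an invertible $r\times r$ submatrix. Then the entries of $Y^{-1}$, $Y^{-1}X_{12}$ and $X_{21}Y^{-1}$ lie in $S_r^\pm$. Moreover, $Y$ is invertible over $\OO_\varepsilon$.
\end{lemma}

\begin{proof}
A nonzero entry of $Y^{-1}$ is the inverse of a quasiminor of size $r$, so it lies in $S_r^\pm\subset\OO_\varepsilon$.

Let $c$ be a column of $X_{12}$ and $\xi=Y^{-1}c$. Given $v$, choose $u$ with $(Y^{-1})_{vu}\ne0$, and let $Y'$ be $Y$ with its column $v$ replaced by $c$. The quasideterminant $|Y'|_{uv}$ is right linear in $c$ and vanishes when $c$ is one of the other columns of $Y$. Hence $\xi_v=|Y|_{uv}^{-1}|Y'|_{uv}\in S_r^\pm$. Rows are handled in the same way.
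\end{proof}

\begin{lemma}\label{le:LGV}
If $(U,V)$ is coherent, then every defined quasiminor of $P[U,V]$ of size $r+1$ lies in $S_r^\pm$.
\end{lemma}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on the number of vertices of the network $\Gamma$. For $r=0$, coherence says that all paths from $u$ to $v$ have the same sign, so $P_{uv}\in S_0^\pm$.

Let $r\ge1$. We may assume that $|U|=|V|=r+1$. Consider $D=|P[U,V]|_{uv}$, where $U'=U\setminus u$ and $P[U',V\setminus v]$ is invertible. The right kernel of $P[U',V]$ is spanned by a column $\xi$ with $\xi_v=1$, and $D=P[u,V]\,\xi$. By the induction hypothesis and Lemma \ref{le:cramer}, the entries of $\xi$ lie in $S_r^\pm$.

Choose a vertex $w$ without outgoing edges. Deleting $w$ does not change the entries of $P$ between other vertices.

\emph{Case 1: $w\notin V$.} If $w\notin U$, delete $w$ and apply induction. If $w\in U$, then row $w$ of $P[U,V]$ is zero, so $u=w$ and $D=0$.

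\emph{Case 2: $w\in V$ and $\xi_w=0$.} Then $w\ne v$. The columns of $P[U',V\setminus\{v,w\}]$ are independent, so $P[U'\setminus u',V\setminus\{v,w\}]$ is invertible for some $u'\in U'$. Since $\xi$ is supported on $V\setminus w$, we get $D=|P[U\setminus u',V\setminus w]|_{uv}\in S_{r-1}^\pm$.

\emph{Case 3: $w\in V$ and $\xi_w\ne0$.} Now $Y=P[U',V\setminus w]$ is invertible, and $D=D'\xi_w$ with $D'=|P[U,V]|_{uw}$. It suffices to show that $D'\in S_r^\pm$. If $w\in U$, then row $w$ vanishes on $V\setminus w$, so $u=w$ and $D'=1$.

Suppose that $w\notin U$. Then $P[U,w]=\sum_{z\to w}P[U,z]N_{zw}$. By linearity in the last column,
\begin{equation}\label{eq:expand}
D'=\sum_{z\to w,\ z\notin V}D_zN_{zw},\qquad D_z=|P[U,V_z]|_{uz},\qquad V_z=(V\setminus w)\cup z.
\end{equation}
The pair $(U,V_z)$ is coherent in $\Gamma\setminus w$. Indeed, a linkage with a path ending at $z$ can be prolonged by the edge $z\to w$, which multiplies its sign by a constant. So $D_z\in S_r^\pm$ by induction on the number of vertices.

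It remains to compare signs in \eqref{eq:expand}. Place $u$ last in $U$, $w$ last in $V$, and $z$ last in $V_z$. By Lemma \ref{le:cramer}, $Y$ is invertible over $\OO_\varepsilon$, so
\[\varepsilon(D_zN_{zw})=\frac{\det\varepsilon(P[U,V_z])\cdot\varepsilon(N_{zw})}{\det\varepsilon(Y)}.\]
By (L1), the numerator is the sum of the signs of those linkages from $U$ to $V$ which use the edge $z\to w$. All linkages from $U$ to $V$ have the same sign, and $\varepsilon$ is positive on $S_r$. Hence the nonzero summands in \eqref{eq:expand} all lie in $S_r$ or all lie in $-S_r$, and $D'\in S_r^\pm$.
\end{proof}

Lemma \ref{le:LGV} handles the lower right block of $X^{U',V'}$. Together with Lemma \ref{le:cramer}, it also handles the other three blocks. This proves (a).

For (b) we realize $X^{U_0,V_0}$ by another network. Enlarge $M$ to a square matrix $\hat M$ as follows. For each $u\in U_0$, add a row $u^*$ whose only nonzero entry is $1$, in column $u$. For each $v\in V_0$, add a column $v^*$ whose only nonzero entry is $-1$, in row $v$. Consider the set of rows $\hat V=(V\setminus V_0)\cup U_0^*$ and the set of columns $\hat U=(U\setminus U_0)\cup V_0^*$.

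Delete from $\hat M$ some rows in $\hat V$ and equally many columns in $\hat U$. Expanding the determinant along the surviving new rows and columns leaves a matrix $M\langle V'',U''\rangle$ with $U''\subset U$ and $V''\subset V$. By (L2) and coherence, all nonzero terms of the determinant of the $\varepsilon$-image are equal. If nothing is deleted, we are left with $M\langle V_0,U_0\rangle$, so $\det\varepsilon(\hat M)$ has exactly one nonzero term.

Reorder the columns of $\hat M$ to bring this term to the diagonal. Then multiply the rows on the left by elements of $\pm F$ to make the diagonal entries $1$. The result is $1-\hat N$, where $\hat N$ is the weight matrix of a directed graph. This graph is acyclic, because a cycle would give a second nonzero term. So it is a network, and $(\hat U,\hat V)$ is coherent in it by (L2) and the previous paragraph. Its path matrix is $\hat M^{-1}$ with the columns rescaled by elements of $\pm F$.

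Let $b'$ be a column supported on $V\setminus V_0$. The equation $\hat M\binom{a}{b}=\binom{b'}{a'}$, with $b$ regarded as a column supported on $V_0$, says that $a=P(b+b')$ and $a|_{U_0}=a'$. Since $\hat M$ is invertible, so is $X[U_0,V_0]$, and
\[\hat M^{-1}[\hat U,\hat V]=X^{U_0,V_0}.\]

The matrices $X^{U_0,V_0}$ and $X^{U',V'}$ solve the same linear system for different sets of variables. In passing from the first to the second, the $r$ variables $a_u$ ($u\in U'\setminus U_0$) and $b_v$ ($v\in V_0\setminus V'$) become independent, in exchange for $r$ others. So $X^{U',V'}$ is the pivot transform of $X^{U_0,V_0}$ at an invertible $r\times r$ block. Rescaling the variables by $\pm F$ does not affect membership in $S_r^\pm$. Thus (b) follows from (a), applied to the new network. \qed

\subsection{Proof of Theorem \ref{th:main}(a)}\label{sub:upper}

For a large integer $T$, take the part of the Dyck graph with $|s|\le2T$ and $h\le2T$. Let $U=V$ be the set of its vertices of height $0$. Label $(-2i,0)\in U$ by $i$ and $(2j,0)\in V$ by $j$. Then
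\[X=P[U,V]=(C_{i+j}x_0^{-1})_{|i|,|j|\le T},\qquad\text{where }C_s=0\text{ for }s<0.\]

The pair $(U,V)$ is coherent. Indeed, in a linkage from $U'$ to $V'$, each vertex of $U'\cap V'$ is a path of length zero. The other paths are disjoint arcs in the upper half-plane, running from left to right. They therefore match the vertices of $U'\setminus V'$ with those of $V'\setminus U'$ as opening and closing parentheses are matched. So the bijection is determined by $U'$ and $V'$. Since all edge weights lie in $F$, so is the sign.

Let $I=\{i_1<\cdots<i_k\}$ and $J=\{j_1<\cdots<j_k\}$ be subsets of $[0,T]$. Join $(-2i_p,0)$ to $(2j_p,0)$ by $i_p+j_p$ up steps followed by as many down steps. These paths are strictly nested, so they form a linkage. By (L1),
\begin{equation}\label{eq:posdet}
\det\varepsilon(H[I,J])>0.
\end{equation}
By (U), $H[I,J]$ is invertible over $\OO_\varepsilon$. The value of $\varepsilon$ on an entry of $H^{I,J}$ is, up to sign, a ratio of two minors \eqref{eq:posdet}, so no entry is zero.

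Let $(K,K')$ attain the minimum in \eqref{eq:rho}, with $T$ large enough to contain it. The matrix $\varepsilon(X[K,K'])$ is empty or equals $\varepsilon(H_{\delta,n})$ with $\delta\in\{0,1\}$, so its determinant is $1$. By (L1) and coherence, there is exactly one linkage from $K$ to $K'$. Theorem \ref{th:network}(b) now shows that the entries of $X^{I,J}$ lie in $S_r^\pm$ with $r=\rho(I,J)$. For large $T$, any given entry of $H^{I,J}$ is an entry of $X^{I,J}$ up to factors $x_0^{\pm1}$. \qed

\subsection{Proof of Theorem \ref{th:main}(b)}\label{sub:lower}

By part (a), $\hgt(f)\le r$. So we may assume that $r\ge1$, and we must show that $f\notin R_{r-1}$. Throughout this subsection $I,J$ are fixed, $k=|I|\ge r$, and $Y=H[I,J]$.

Let $Z$ be the $\QQ$-span of $1,C_0,C_1,\ldots$. A \emph{pencil} is a square matrix over $Z$. It is \emph{regular} if it is invertible over $\FF$. For a pencil $A$ of size $n$, the \emph{excess} of a pair of subspaces $W,V\subset\QQ^n$ is $\dim W+\dim V-n$. The pair is a \emph{zero block} if $w^tAv=0$ for all $w\in W$ and $v\in V$.

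We use the following theorem of Cohn (\cite{Co}; see also \cite{FR}). A square matrix whose entries are $\QQ$-linear combinations of $1,x_0,x_1,\ldots$ is singular over $\FF$ if and only if it has a zero block of positive excess.

\begin{lemma}\label{le:free}
The elements $1,C_0,C_1,\ldots$ are linearly independent. A pencil is regular if and only if it has no zero block of positive excess.
\end{lemma}

\begin{proof}
Define $\phi:\QQ F\to\FF$ recursively by $\phi(x_n)=x_n-\phi(C_n-x_n)$. The subtracted term lies in the skew subfield generated by $x_0,\ldots,x_{n-1}$. That subfield does not contain $x_n$, because it is fixed by the automorphism $x_n\mapsto2x_n$. So $\phi(x_n)\ne0$, and $\phi$ is well defined. It satisfies $\phi(C_n)=x_n$, which gives the independence.

If a pencil $A$ is singular, then so is $\phi(A)$, by (U). By Cohn's theorem, $\phi(A)$ has a zero block of positive excess. The same pair is a zero block of $A$. The converse is a rank count.
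\end{proof}

Let $\ell:\QQ[\lambda]\to Z$ be the linear map with $\ell(\lambda^s)=C_s$. It is injective, and $1$ is not in its image. Let $E_I\subset\QQ[\lambda]$ be the span of the $\lambda^i$ with $i\in I$, and identify it with $\QQ^I$. Then $p^tYp'=\ell(pp')$ for $p\in E_I$ and $p'\in E_J$.

Call $(W,V)$ a \emph{Hankel block} of $A$ if there are linear maps $\alpha:W\to E_I$ and $\beta:V\to E_J$ such that
\[w^tAv=\ell\bigl(\alpha(w)\beta(v)\bigr)\qquad\text{for all }w\in W,\ v\in V.\]
Let $\exc(A)$ be the largest excess of a Hankel block of $A$. The pair $(\QQ^n,0)$ shows that $\exc(A)\ge0$. The $1\times1$ pencil $(1)$ has $\exc=0$. The next lemma shows that this invariant is small on the matrices inverted by $\QQ F$ and grows by at most one with each inversion.

\begin{lemma}\label{le:excess}
(a) If $A=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix}$ is a pencil with $A_1,A_2$ regular, then $\exc(A)\le\max(\exc(A_1),\exc(A_2))$.

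(b) If a pencil $A'$ is obtained from $A$ by adding a last row and a last column, then $\exc(A')\le\exc(A)+1$.

(c) $\exc(H_{\delta,n})\le k-r$ for all $n\ge0$ and $\delta\in\{0,1\}$.
\end{lemma}

\begin{proof}
(a) Let $(W,V)$ be a Hankel block of $A$, with maps $\alpha,\beta$. Let $W_1$ be the projection of $W$ to the first group of coordinates, and let $W_2\subset W$ be the kernel of this projection. Let $V_2$ be the projection of $V$ to the second group, with kernel $V_1\subset V$. The excess of $(W,V)$ is the sum of the excesses of $(W_1,V_1)$ for $A_1$ and of $(W_2,V_2)$ for $A_2$.

For $w\in W_2$ and $v\in V_1$ we have $w^tAv=0$, so $\alpha(w)\beta(v)=0$. Since $\QQ[\lambda]$ is a domain, either $\alpha(W_2)=0$ or $\beta(V_1)=0$. In the first case $\alpha$ factors through $W_1$, so $(W_1,V_1)$ is a Hankel block of $A_1$, while $(W_2,V_2)$ is a zero block of $A_2$. In the second case $(W_2,V_2)$ is a Hankel block of $A_2$ and $(W_1,V_1)$ is a zero block of $A_1$. In both cases the zero block has excess at most $0$, by Lemma \ref{le:free}.

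(b) Restrict a Hankel block of $A'$ to the vectors with last coordinate zero. This gives a Hankel block of $A$. The sum of the dimensions drops by at most $2$, and the size drops by $1$.

(c) Let $(W,V)$ be a Hankel block of $H_{\delta,n}$, with $W,V\subset E_{[0,n]}$. If $W$ or $V$ is zero, the excess is at most $0\le k-r$. Otherwise, the injectivity of $\ell$ gives $\lambda^\delta wv=\alpha(w)\beta(v)$ for all $w\in W$ and $v\in V$. Comparing degrees, we find integers $a,b$ with $a+b=\delta$ such that
\[\deg\alpha(w)=\deg w+a,\qquad\deg\beta(v)=\deg v+b\]
for all nonzero $w$ and $v$.

Put $K=[a,a+n]$ and $K'=[b,b+n]$, a standard pair. The nonzero elements of $W$ have exactly $\dim W$ different degrees, and adding $a$ moves these degrees into $I\cap K$. Thus $\dim W\le|I\cap K|$, and likewise $\dim V\le|J\cap K'|$. The excess is therefore at most
\[|I\cap K|+|J\cap K'|-|K'|=k-|I\setminus K|-|K'\setminus J|\le k-r.\qedhere\]
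\end{proof}

For $d\ge0$, let $T_d$ be the set of all elements $u^tA^{-1}v$, where $A$ is a regular pencil with $\exc(A)\le d$ and $u,v$ are rational column vectors.

\begin{lemma}\label{le:ring}
Each $T_d$ is a subring of $\FF$ containing $Z$. Moreover, $R_h\subset T_{k-r+h}$ for all $h\ge0$.
\end{lemma}

\begin{proof}
We use the usual constructions for linear representations. Let $f_i=u_i^tA_i^{-1}v_i\in T_d$ for $i=1,2$, and let $z\in Z$. Consider the pencils
\[\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\qquad\begin{pmatrix}A_1&-v_1u_2^t\\0&A_2\end{pmatrix},\qquad\begin{pmatrix}1&-z\\0&1\end{pmatrix}.\]
With suitable rational vectors they represent $f_1\pm f_2$, $f_1f_2$ and $z$, respectively. Each has $\exc\le d$ by Lemma \ref{le:excess}(a). This proves the first claim.

If $f=u^tA^{-1}v\in T_d$ is nonzero, then $\begin{pmatrix}A&v\\u^t&0\end{pmatrix}$ is regular, and the last diagonal entry of its inverse is $-f^{-1}$. So $f^{-1}\in T_{d+1}$ by Lemma \ref{le:excess}(b).

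It remains to show that $R_0\subset T_{k-r}$. By Lemma \ref{le:excess}(c), the entries of all the matrices $H_{\delta,n}^{-1}$ lie in $T_{k-r}$. By \eqref{eq:BR1}, $x_{2n+\delta}^{-1}$ is such an entry, and $x_{2n+\delta}$ is a polynomial in the $C_s$ and the entries of $H_{\delta,n-1}^{-1}$.
\end{proof}

\begin{lemma}\label{le:key}
Let $\mathbf c$ be a column over $Z$ which is not a $\QQ$-linear combination of the columns of $Y$. Let $\mathbf d$ be a row over $Z$ which is not a $\QQ$-linear combination of the rows of $Y$. Then $\mathbf dY^{-1}\mathbf c\notin T_{k-1}$.
\end{lemma}

\begin{proof}
Suppose that $\mathbf dY^{-1}\mathbf c=u_0^tA^{-1}v_0$, with $A$ regular of size $n$ and $u_0,v_0$ rational. We show that $\exc(A)\ge k$. The pencil
\[\begin{pmatrix}Y&0&\mathbf c\\0&-A&v_0\\ \mathbf d&u_0^t&0\end{pmatrix}\]
is singular, because the Schur complement of $Y\oplus(-A)$ in it is zero. By Lemma \ref{le:free}, it has a zero block $(\mathcal W,\mathcal V)$ with $\dim\mathcal W+\dim\mathcal V\ge k+n+2$.

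Let $\mathcal W_0\subset E_I\oplus\QQ^n$ and $\mathcal V_0\subset E_J\oplus\QQ^n$ consist of the vectors of $\mathcal W$ and $\mathcal V$ with last coordinate zero. They form a zero block of the regular pencil $Y\oplus(-A)$, so the sum of their dimensions is at most $k+n$. It follows that this sum equals $k+n$, and that both $\mathcal W$ and $\mathcal V$ contain a vector with last coordinate $1$. The zero block condition reads
\begin{equation}\label{eq:block}
\ell(pp')=w^tAv\qquad\text{for all }(p,w)\in\mathcal W_0,\ (p',v)\in\mathcal V_0.
\end{equation}

We claim that $\mathcal W_0$ projects injectively to $\QQ^n$. Suppose instead that $(p,0)\in\mathcal W_0$ with $p\ne0$. By \eqref{eq:block}, $p'=0$ for every $(p',v)\in\mathcal V_0$. Then $(\mathcal W_0+(E_I\oplus0),\mathcal V_0)$ is also a zero block of $Y\oplus(-A)$. The sum of the dimensions cannot exceed $k+n$, so $E_I\oplus0\subset\mathcal W_0$. Pairing this subspace with a vector $(p_1,v_1,1)\in\mathcal V$ gives $Yp_1+\mathbf c=0$, contrary to the hypothesis on $\mathbf c$. This proves the claim. In the same way, the hypothesis on $\mathbf d$ shows that $\mathcal V_0$ projects injectively to $\QQ^n$.

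Thus $\mathcal W_0$ and $\mathcal V_0$ are the graphs of linear maps $\alpha:W\to E_I$ and $\beta:V\to E_J$, for some subspaces $W,V\subset\QQ^n$. By \eqref{eq:block}, $(W,V)$ is a Hankel block of $A$. Its excess is $(k+n)-n=k$.
\end{proof}

By \eqref{eq:pivot}, each entry of $H^{I,J}$ has the form $f=z\pm\mathbf dY^{-1}\mathbf c$ with $z\in Z$. Here $\mathbf c$ is a coordinate column or $H[I,j]$ with $j\notin J$, and $\mathbf d$ is a coordinate row or $H[i,J]$ with $i\notin I$. The independence of $1,C_0,C_1,\ldots$ shows that $\mathbf c$ and $\mathbf d$ satisfy the hypotheses of Lemma \ref{le:key}. Since $T_{k-1}$ is a ring containing $Z$, we get $f\notin T_{k-1}$. By Lemma \ref{le:ring}, $R_{r-1}\subset T_{k-1}$, so $f\notin R_{r-1}$. \qed

\subsection{Proof of Corollaries \ref{cor:TP}, \ref{cor:Laurent}, \ref{cor:Hmn}, \ref{cor:ordered} and Theorem \ref{th:explicit}}\label{sub:cor}

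\begin{proof}[Proof of Corollary \ref{cor:TP}]
The quasiminor $|H[I,J]|_{ij}$ is an entry of $H^{I\setminus i,J\setminus j}$, and its inverse is an entry of $H^{I,J}$. So Theorem \ref{th:main} gives all the claims up to sign. The sign is correct because, by \eqref{eq:posdet},
\[\varepsilon(\Delta_{ij}(I,J))=\frac{\det\varepsilon(H[I,J])}{\det\varepsilon(H[I\setminus i,J\setminus j])}>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Laurent}]
One has $\rho(I,J)=0$ exactly when $(I,J)$ is itself standard. The standard pairs of subsets of $\ZZ_{\ge0}$ are those listed. Now apply Theorem \ref{th:main} and Corollary \ref{cor:TP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hmn}]
Let $I=[0,n]$, $J=[m,m+n]$ and $q=\lfloor m/2\rfloor$, so that $H[I,J]=H_{m,n}$. It suffices to show that $\rho(I,J)=\min(q,n+1)$. The second assertion then follows from Corollary \ref{cor:TP}, with $n-1$ in place of $n$.

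The empty pair gives the value $n+1$ in \eqref{eq:rho}, and the standard pair $([-q,n],[m-q,m+n])$ gives the value $q$. Conversely, let a standard pair $(K,K')$ give the value
\[c=|I\setminus K|+|K'\setminus J|=|K\setminus I|+|J\setminus K'|.\]
If $K$ misses $I$ or $K'$ misses $J$, then $c\ge n+1$. Otherwise put $a=\min K$ and $b=\min K'$. Then $|K\setminus I|\ge-a$ and $|K'\setminus J|\ge m-b$. Hence $2c\ge m-a-b\ge m-1$, and so $c\ge q$.
\end{proof}

The two remaining proofs use the fact, noted in \cite{BR}, that \eqref{eq:BR1} determines the $C_s$.

\begin{lemma}\label{le:unique}
Let $a_0,a_1,\ldots$ lie in a skew field $\DD$. Suppose that a homomorphism $\phi:\QQ F\to\DD$ satisfies $\phi(x_{2n+\delta})=|(a_{\delta+i+j})_{i,j=0}^n|_{nn}$ for all $n\ge0$ and $\delta\in\{0,1\}$. Then $\phi(C_s)=a_s$ for all $s$.
\end{lemma}

\begin{proof}
Let $s=2n+\delta$. The matrix $H_{\delta,n-1}$ is invertible over $\ZZ F$, so we may apply $\phi$ to \eqref{eq:BR1}. This gives
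\[|(\phi(C_{\delta+i+j}))_{i,j=0}^n|_{nn}=|(a_{\delta+i+j})_{i,j=0}^n|_{nn}.\]
By induction on $s$, the two matrices agree outside the entry $(n,n)$. Hence they agree there too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ordered}]
An ordered skew field contains $\QQ$. Define $\phi$ by the formula in Lemma \ref{le:unique}, so that $\phi(x_s)>0$ and $\phi(C_s)=a_s$. By (U) and induction on $h$, each $S_h$ lies in $\OO_\phi$ and has positive image. By Theorem \ref{th:main}(a), every $H[I,J]$ is invertible over $\OO_\phi$. So the signed quasiminors of $(a_{i+j})$ are defined and equal $\phi(\Delta_{ij}(I,J))$. These are positive by Corollary \ref{cor:TP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Assume that $\phi_q$ is defined, with $\phi_q(S_0)\subset S_q$ and $\phi_q(C_s)=C_{s+2q}$ for all $s$. This holds for $q=0$. Fix $s=2n+\delta$, and let $x,b,b',\sigma,\tau\in S_q$ be the images under $\phi_q$ of $x_{s+2}$, $b_{s+2}$, $\overline{b_{s+2}}$, $\sigma_s$, $\sigma_{s+2}$. Then $\tau=\sigma+b'x^{-1}b$. The right side of \eqref{eq:phi} is $g=x+b\sigma^{-1}b'$, and
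\begin{equation}\label{eq:g}
g\,x^{-1}b=b\sigma^{-1}\tau.
\end{equation}
Thus $g=b\sigma^{-1}\tau b^{-1}x$ and $g^{-1}=x^{-1}b\tau^{-1}\sigma b^{-1}$ both lie in $S_{q+1}$. So $\phi_{q+1}$ is well defined and maps $S_0$ into $S_{q+1}$.

Let $Q=H_{2q+\delta,n+1}^{-1}=\phi_q(H_{\delta,n+1}^{-1})$, and write $\nu=n+1$. By \eqref{eq:BR2}, the corner entries of $Q$ are
\[Q_{00}=\tau,\qquad Q_{0\nu}=(-1)^\nu b'x^{-1},\qquad Q_{\nu0}=(-1)^\nu x^{-1}b,\qquad Q_{\nu\nu}=x^{-1}.\]
Deleting row $0$ and column $0$ of $H_{2q+\delta,n+1}$ leaves $H_{2q+2+\delta,n}$. The inverse of the latter is therefore the Schur complement of $Q_{00}$ in $Q$. Its last diagonal entry is
\[x^{-1}-x^{-1}b\tau^{-1}b'x^{-1},\]
which equals $g^{-1}$ by \eqref{eq:g}. Hence $\phi_{q+1}(x_{2n+\delta})=|H_{2q+2+\delta,n}|_{nn}$. Lemma \ref{le:unique}, with $a_s=C_{s+2q+2}$, gives $\phi_{q+1}(C_s)=C_{s+2q+2}$ and completes the induction.

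The displayed formulas of the theorem are the images of \eqref{eq:BR1} and \eqref{eq:BR2} under $\phi_q$.
\end{proof}

\end{document}
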